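\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Pb}[Tm]{Problem}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Ex}[Tm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bk}{\mathbf k}
\newcommand{\sq}{\operatorname{sq}_-}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{A sharp Hindmarsh theorem for Pick matrices\\ with negative eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

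\begin{abstract}
For an arbitrary scalar or operator valued function on a dense subset of the unit disk, let $\bk_n$ be the largest number of negative eigenvalues of its Pick matrices of order $n$. It is shown that $\bk_{n+j}\ge\min\{\sup_i\bk_i,\ \bk_n+\lfloor j/2\rfloor\}$ whenever $j\ne2$. The case $j=3$ contains the indefinite Hindmarsh theorem of Bolotnikov, Kheifets and Rodman. Consequently, the Pick kernel has exactly $\kappa\ge1$ negative squares if and only if $\bk_{2\kappa+2}=\kappa$. The rate $1/2$ and the order $2\kappa+2$ are best possible, and the value $j=2$ must be excluded. On an infinite set that is not dense, no such test of finite order is valid. This answers a question of the same authors about sets with the Hindmarsh property.
\end{abstract}

\noindent{\bf Key Words}: Pick matrices, negative squares, Hindmarsh's theorem.

\smallskip
\noindent{\bf 2020 Mathematics Subject Classification}: 30E05, 47B50, 15A63.

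\section{Introduction and main results}

Let $D$ be an infinite subset of the open unit disk $\D$. The {\em Pick matrices} of order $n$ of a function $f:D\to\C$ are the Hermitian matrices
\begin{equation}\label{pick}
\left[\frac{1-f(z_i)\overline{f(z_j)}}{1-z_i\bar z_j}\right]_{i,j=1}^n,\qquad z_1,\dots,z_n\in D.
\end{equation}
By the Nevanlinna--Pick theorem, they are all positive semidefinite exactly when $f$ extends to a {\em Schur function}, that is, to an analytic function on $\D$ of modulus at most $1$. Hindmarsh \cite{H} discovered that for open $D$ the positivity of the matrices of order $3$ already forces $f$ to be analytic. For $D=\D$, therefore, positivity in order $3$ implies positivity in every order. In this paper we determine what replaces the number $3$ when negative eigenvalues are allowed.

\begin{Dn}\label{D:k}
Let $\bk_n(f)$ be the largest number of negative eigenvalues, counted with multiplicities, of a Pick matrix of $f$ of order $n$. Put $\bk_0(f)=0$ and $\bk_\infty(f)=\sup_n\bk_n(f)\le\infty$. The class $\cS_\kappa(D)$ consists of the functions on $D$ with $\bk_\infty(f)=\kappa$.
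\end{Dn}

Kre\u{\i}n and Langer \cite{KL} identified the meromorphic functions in these classes as quotients of Schur functions by finite Blaschke products; see \cite{ADRS} for the operator valued theory. The classes also contain functions with jumps, which occur among the pseudomultipliers of Agler and Young \cite{AY}, \cite{ALY}. Our starting point is the following result of Bolotnikov, Kheifets and Rodman \cite[Theorems 1.7 and 1.11]{BKR}.

\begin{Tm}\label{T:BKR}
Let $f:D\to\C$, where $\D\setminus D$ has no accumulation point in $\D$. Then $f\in\cS_\kappa(D)$ if and only if $\bk_n(f)=\bk_{n+3}(f)=\kappa$ for some $n\ge0$. In that case one may take $n=2\kappa$.
\end{Tm}

These authors also showed that a function in $\cS_\kappa(D)$ has $q$ poles and $\ell$ jumps with $q+\ell=\kappa$, and that $\bk_{q+2\ell}(f)=\kappa$. Subsequent papers treat pairs of functions \cite{BKR2}, interpolation in $\cS_\kappa$ \cite{BKR3}, and a quaternionic form of Hindmarsh's theorem \cite{B}. To our knowledge, the orders in Theorem \ref{T:BKR} have not been lowered.

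Theorem \ref{T:BKR} says that the sequence $\bk_n(f)$ rises at least once in every three steps until it reaches its limit. It follows that $\bk_{3\kappa+3}(f)\le\kappa$ implies $\bk_\infty(f)\le\kappa$. We show that the true rate is one half rather than one third, and that $3\kappa+3$ can be replaced by $2\kappa+2$ for all $\kappa\ge1$.

Our results hold on every dense set and for {\em operator valued} functions, by which we mean functions whose values are bounded operators from a Hilbert space $\cU$ to a Hilbert space $\cY$. The Pick matrices of order $n$ of such a function are the $n\times n$ matrices
\begin{equation}\label{pickop}
\left[\frac{\langle u_i,u_j\rangle-\langle f(z_i)u_i,f(z_j)u_j\rangle}{1-z_i\bar z_j}\right]_{i,j=1}^n,\qquad z_i\in D,\quad u_i\in\cU,
\end{equation}
where nodes may be repeated, and Definition \ref{D:k} applies without change. For $\cU=\cY=\C$, neither the vectors $u_i$ nor the repetitions affect $\bk_n(f)$. No continuity or measurability of $f$ is assumed.

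\begin{Tm}\label{T:main}
Let $f$ be a scalar or operator valued function on a dense subset of $\D$. Then
\begin{equation}\label{growth}
\bk_{n+j}(f)\ \ge\ \min\bigl\{\bk_\infty(f),\ \bk_n(f)+\lfloor j/2\rfloor\bigr\}
\end{equation}
for all integers $n,j\ge0$ with $j\ne2$. If $\bk_\infty(f)<\infty$, then \eqref{growth} holds for $j=2$ as well.
\end{Tm}

\begin{Tm}\label{T:test}
Let $f$ be a scalar or operator valued function on a dense set $D\subseteq\D$, and let $\kappa\ge0$ be an integer. The following are equivalent:
\begin{enumerate}
\item $f\in\cS_\kappa(D)$.
\item $\bk_N(f)=\kappa$ for $N=\max\{3,2\kappa+2\}$.
\item $\bk_{n+j}(f)=\kappa<\bk_n(f)+\lfloor j/2\rfloor$ for some $n\ge0$ and $j\ge3$.
\end{enumerate}
\end{Tm}

The criterion of Theorem \ref{T:BKR} is the third statement with $j=3$. Two examples show that these results are sharp. The first builds on \cite[Example 1.5]{BKR}.

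\begin{Ex}\label{E:1}
Let $E\subset\D$ be at most countable, and let $f=0$ on $E$ and $f=1$ on $\D\setminus E$. A Pick matrix with $s$ distinct nodes outside $E$ and $t$ distinct nodes in $E$ has the form $\left[\begin{smallmatrix}0&C\\ C^*&G\end{smallmatrix}\right]$, where $G$ is positive definite and $C$ is an $s\times t$ Cauchy matrix, hence of full rank. The Schur complement $-CG^{-1}C^*$ has $\min\{s,t\}$ negative eigenvalues. Thus
$$\bk_n(f)=\min\{\#E,\lfloor n/2\rfloor\},$$
and \eqref{growth} is an equality for all even $n$ and all $j$. The choices $\#E=\kappa$ and $\#E=\kappa+1$ give the same numbers $\bk_1,\dots,\bk_{2\kappa+1}$, so no condition on these numbers characterizes $\cS_\kappa(\D)$.
\end{Ex}

\begin{Ex}\label{E:2}
Let $f=2$ at $\kappa\ge0$ points of $\D$, and let $f(z)=\bar z$ elsewhere. The Pick matrix at the exceptional points is negative definite. Any $\kappa+2$ distinct nodes include two that are not exceptional, and these two give a positive semidefinite block, with ones on the diagonal and unimodular entries off it. Hence $\bk_\kappa(f)=\bk_{\kappa+2}(f)=\kappa$, whereas $\bk_\infty(f)=\infty$ by Lemma \ref{L:dbar} below. So for every $n$ there is a function violating \eqref{growth} with $j=2$. Taking $\kappa=0$ shows also that $N=3$ is needed for $\kappa=0$ in Theorem \ref{T:test}.
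\end{Ex}

The hypothesis on the domain cannot be weakened either.

\begin{Tm}\label{T:dom}
Let $D\subseteq\D$ be infinite, and fix integers $\kappa\ge0$ and $n\ge\max\{3,2\kappa+2\}$. The following are equivalent:
\begin{enumerate}
\item $D$ is dense in $\D$.
\item Every $f:D\to\C$ with $\bk_n(f)\le\kappa$ satisfies $\bk_\infty(f)\le\kappa$.
\end{enumerate}
\end{Tm}

In \cite[Section 6]{BKR}, an open set $D\subseteq\D$ is said to have the {\em $k$-th Hindmarsh property}, $k\ge3$, if each $f:D\to\C$ with $\bk_k(f)=0$ extends to a Schur function. It is shown there that small disks lack this property and that it survives the removal of a discrete set. Problem 6.4 of \cite{BKR} asks for a description of all such sets. Theorem \ref{T:dom} with $\kappa=0$ gives the answer.

\begin{Cy}
For each $k\ge3$, a nonempty open subset of $\D$ has the $k$-th Hindmarsh property if and only if it is dense in $\D$.
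\end{Cy}

Section 2 contains a local result for scalar functions. Its main step produces $m$ negative eigenvalues from $2m$ nodes, $m\ge2$, near a point where the Cauchy--Riemann equation fails. Section 3 treats the case $n=0$ of Theorem \ref{T:main}, and Section 4 reduces the general case to it. Theorem \ref{T:dom} is proved in Section 5, and Section 6 poses a problem.

We write $\sq P$ for the number of negative eigenvalues of a Hermitian matrix $P$. Three standard facts are used freely: $\sq(MPM^*)\le\sq P$; a sufficiently small Hermitian perturbation does not decrease $\sq P$; and $\sq P$ is the sum of the corresponding numbers for an invertible principal submatrix and its Schur complement. Inner products are linear in the first argument, and Blaschke products are finite and scalar valued. For $m\ge1$ we put
$$h(m)=\max\{3,2m\}.$$

\section{A local result}

We begin by viewing Pick matrices as Gram matrices, in the generality needed later. Let $\cC=\cU\oplus\cY$ and $J=I_\cU\oplus(-I_\cY)$. A {\em data set} is a nonempty set $\Gamma\subseteq\D\times\cC$. Its Pick matrices are
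\begin{equation}\label{data}
\left[\frac{\langle Jv_i,v_j\rangle}{1-z_i\bar z_j}\right]_{i,j=1}^n,\qquad (z_i,v_i)\in\Gamma,
\end{equation}
and they define $\bk_n(\Gamma)$ and $\bk_\infty(\Gamma)$ as before. The matrices \eqref{pickop} are those of
$$\Gamma_f=\{(z,\,u\oplus f(z)u):\ z\in D,\ u\in\cU\}.$$

Put $e(z)=(1,z,z^2,\dots)\in\ell^2$ and $e_j(a)=e^{(j)}(a)/j!$. By Hermite interpolation, the vectors $e_j(a)$, $a\in\D$, $j\ge0$, are linearly independent. Consider the Hilbert space
$$\cK=\ell^2\otimes\cC=\cK_+\oplus\cK_-,\qquad \cK_+=\ell^2\otimes\cU,\quad\cK_-=\ell^2\otimes\cY,$$
with the Hermitian form $[x,x']=\langle(I\otimes J)x,x'\rangle$. We call $e(z)\otimes v$ an {\em elementary vector} if $(z,v)\in\Gamma$. Then \eqref{data} is the Gram matrix of $n$ elementary vectors with respect to $[\cdot,\cdot]$.

\begin{Dn}
A finite dimensional subspace $\cL\subset\cK$ has {\em cost at most $n$} (relative to $\Gamma$) if there is a sequence of subspaces $\cL_t$, each spanned by at most $n$ elementary vectors, such that $\operatorname{dist}(x,\cL_t)\to0$ for every $x\in\cL$.
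\end{Dn}

It suffices to check this on a spanning set of $\cL$. If $\cL$ and $\cL'$ have costs at most $n$ and $n'$, then every subspace of $\cL+\cL'$ has cost at most $n+n'$.

\begin{La}\label{L:cost}
If $\cL\subset\cK_-$ has cost at most $n$, then $\bk_n(\Gamma)\ge\dim\cL$.
\end{La}
\begin{proof}
A basis of $\cL$ has a negative definite Gram matrix. So do its approximations in $\cL_t$ for large $t$. Their Gram matrix is $MPM^*$ for some Pick matrix $P$ of order at most $n$.
\end{proof}

The next lemma is the divided difference device of \cite[Section 3]{BKR}.

\begin{La}\label{L:dd}
Let $X$ be a $\cK$-valued function, meromorphic near $a\in\D$, with a pole of order $r$ at $a$. Suppose that the points $z$ for which $X(z)$ is elementary accumulate at $a$. Then the coefficients of the principal part of $X$ at $a$ span a space of cost at most $r$.
\end{La}
\begin{proof}
Let $r$ distinct such points tend to $a$. The divided differences of $(z-a)^rX(z)$ of orders $0,\dots,r-1$ at these points lie in the span of $r$ elementary vectors. They converge to the first $r$ Taylor coefficients of $(z-a)^rX(z)$ at $a$.
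\end{proof}

For the rest of this section $\cU=\cY=\C$, and we write
$$x_f(z)=e(z)\oplus f(z)e(z),\qquad e_j^-(a)=0\oplus e_j(a)\in\cK_-.$$
The idea behind Hindmarsh's theorem is that three coalescing nodes detect $\partial f/\partial\bar z$. To obtain $m$ negative eigenvalues from only $2m$ nodes, we let the nodes coalesce in a special configuration.

\begin{La}\label{L:conf}
For each $m\ge1$ there is a set $\Xi\subset\C$ of $h(m)$ points such that
\begin{equation}\label{basis}
\zeta^i\quad(0\le i<h(m)-m),\qquad\bar\zeta\zeta^i\quad(0\le i<m)
\end{equation}
form a basis of the space of functions on $\Xi$, and the coefficient of $\bar\zeta\zeta^{m-1}$ in the expansion of $\zeta^m$ is zero.
\end{La}
\begin{proof}
For $m=1$ take the cube roots of unity, and for $m=2$ adjoin $0$ to them. On both sets $\bar\zeta=\zeta^2$, so \eqref{basis} is the basis $1,\zeta,\dots,\zeta^{h(m)-1}$. In each case $\zeta^m$ is a member of this basis other than $\bar\zeta\zeta^{m-1}$.

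For $m\ge3$ take $\Xi=\{\zeta:\ \zeta^m=1\text{ or }\zeta^m=2^m\}$. On this set
\begin{equation}\label{two}
\zeta^m=\alpha+\beta\,\bar\zeta\zeta,\qquad\alpha=\frac{4-2^m}3\ne0,\quad\beta=\frac{2^m-1}3\ne0 .
\end{equation}
Multiplication by $\zeta$ turns the $2m$ functions \eqref{basis} into $\zeta,\dots,\zeta^m$ and $\beta^{-1}(\zeta^{m+i}-\alpha\zeta^i)$, $0\le i<m$. The span of these contains $1,\zeta,\dots,\zeta^{2m-1}$, so \eqref{basis} is a basis. Since $m-1\ne1$, the expansion \eqref{two} does not involve $\bar\zeta\zeta^{m-1}$.
\end{proof}

\begin{La}\label{L:dbar}
Let $g$ be a scalar function defined near $a\in\D$ and differentiable at $a$ in the real sense, with $(\partial g/\partial\bar z)(a)\ne0$. Then $\bk_{h(m)}(g)\ge m$ for every $m\ge1$.
\end{La}
\begin{proof}
Let $\Xi$ be as in Lemma \ref{L:conf}, and let $b$ and $c\ne0$ be the values of $\partial g/\partial z$ and $\partial g/\partial\bar z$ at $a$. For small $\varepsilon>0$ define $\rho_\varepsilon$ on $\Xi$ by
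$$g(a+\varepsilon\zeta)=g(a)+b\varepsilon\zeta+c\varepsilon\rho_\varepsilon(\zeta).$$
Then $\rho_\varepsilon(\zeta)\to\bar\zeta$ as $\varepsilon\to0$. Hence, for small $\varepsilon$, the system \eqref{basis} remains a basis when $\bar\zeta$ is replaced by $\rho_\varepsilon$. For $0\le j<m$, let $\lambda_j^\varepsilon$ be the functional giving the coefficient of $\rho_\varepsilon\zeta^j$ in this basis. It is a linear combination of evaluations at the points of $\Xi$, so it also acts on vector valued functions. These functionals converge as $\varepsilon\to0$ and annihilate $1,\zeta,\dots,\zeta^{m-1}$. Moreover, by Lemma \ref{L:conf},
\begin{equation}\label{key}
\lambda_{m-1}^\varepsilon(\zeta^m)\to0 .
\end{equation}
The function $H(z)=e(z)\oplus(g(a)+b(z-a))e(z)$ is analytic, and
$$x_g(a+\varepsilon\zeta)=H(a+\varepsilon\zeta)+c\varepsilon\,\bigl(0\oplus\rho_\varepsilon(\zeta)e(a+\varepsilon\zeta)\bigr).$$
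Taylor's formula gives
\begin{align*}
\lambda_j^\varepsilon\bigl(H(a+\varepsilon\zeta)\bigr)&=\varepsilon^m\lambda_j^\varepsilon(\zeta^m)\frac{H^{(m)}(a)}{m!}+O(\varepsilon^{m+1}),\\
\lambda_j^\varepsilon\bigl(\rho_\varepsilon(\zeta)e(a+\varepsilon\zeta)\bigr)&=\varepsilon^je_j(a)+O(\varepsilon^m).
\end{align*}
The first expression is $o(\varepsilon^{j+1})$. This is immediate for $j\le m-2$, and follows from \eqref{key} for $j=m-1$. Therefore
$$c^{-1}\varepsilon^{-j-1}\lambda_j^\varepsilon\bigl(x_g(a+\varepsilon\zeta)\bigr)\to e_j^-(a),\qquad0\le j<m.$$
So the span of $e_0^-(a),\dots,e_{m-1}^-(a)$ has cost at most $h(m)$, and Lemma \ref{L:cost} applies.
\end{proof}

\begin{Tm}\label{T:local}
Let $D$ be a dense subset of a nonempty open set $U\subseteq\D$, and let $f:D\to\C$ satisfy $\bk_{h(m)}(f)<m$ for some $m\ge1$. Let $E(f)$ be the set of $a\in U$ having no neighborhood $V$ such that $f$ is Lipschitz on $D\cap V$. Then:
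\begin{enumerate}
\item $E(f)$ has fewer than $m$ points.
\item On $D\setminus E(f)$, the function $f$ agrees with a meromorphic function $g$ on $U$ whose poles lie in $E(f)$ and have orders less than $m$.
\item If $U=\D$, then $\limsup_{|z|\to1}|g(z)|\le1$.
\end{enumerate}
\end{Tm}
\begin{proof}
Let $a\in E(f)$. If $f$ is unbounded near $a$, then $x_f(z_t)/f(z_t)\to e_0^-(a)$ along some sequence $z_t\to a$. If $f$ is bounded near $a$, choose $z_t,w_t\to a$ in $D$ with $|f(z_t)-f(w_t)|>t|z_t-w_t|$. Then
$$d_t:=\frac{e(z_t)-e(w_t)}{f(z_t)-f(w_t)}\to0,\qquad
\frac{x_f(z_t)-x_f(w_t)}{f(z_t)-f(w_t)}=d_t\oplus\bigl(e(z_t)+f(w_t)d_t\bigr)\to e_0^-(a).$$
In both cases $\C e_0^-(a)$ has cost at most $2$. If $E(f)$ contained $m$ points, Lemma \ref{L:cost} would give $\bk_{2m}(f)\ge m$. This proves the first statement.

By density, the restriction of $f$ to $D\setminus E(f)$ extends to a locally Lipschitz function $g$ on $U\setminus E(f)$. Pick matrices of $g$ are limits of Pick matrices of $f$, so
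\begin{equation}\label{g}
\bk_{h(m)}(g)<m.
\end{equation}
By Rademacher's theorem $g$ is differentiable almost everywhere, and by Lemma \ref{L:dbar} we have $\partial g/\partial\bar z=0$ wherever it is differentiable. For a locally Lipschitz function, the pointwise and distributional derivatives agree. Weyl's lemma now shows that $g$ is analytic on $U\setminus E(f)$.

If $a\in E(f)$ were an essential singularity, then by Picard's theorem $g$ would take one of the values $2$, $3$ at infinitely many points. Any $m$ of them would give a negative definite Pick matrix, contrary to \eqref{g}. If $a$ were a pole of order $r\ge m$, then $(z-a)^{r-m}x_g(z)$ would have a pole of order $m$, and the coefficients of its principal part would have the same span as $e_0^-(a),\dots,e_{m-1}^-(a)$. Lemmas \ref{L:dd} and \ref{L:cost} would give $\bk_m(g)\ge m$, again contrary to \eqref{g}. This proves the second statement.

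Finally, let $U=\D$, and suppose that $|z_t|\to1$ and $|g(z_t)|\ge1+\delta$ for some $\delta>0$. For nodes taken from this sequence, the Pick matrix is congruent to the matrix with entries
$$\frac{1-g(z)\overline{g(w)}}{\sqrt{|g(z)|^2-1}\,\sqrt{|g(w)|^2-1}}\cdot\frac{\sqrt{1-|z|^2}\,\sqrt{1-|w|^2}}{1-z\bar w}.$$
The diagonal entries equal $-1$. The first factor is bounded in terms of $\delta$, and the second tends to $0$ as $|w|\to1$ with $z$ fixed. We can therefore choose $m$ nodes, one after another, so that the matrix is negative definite. This contradicts \eqref{g}.
\end{proof}

\section{Theorem \ref{T:main}: the case $n=0$}

We first pass from scalar to operator valued functions.

\begin{La}\label{L:op}
Let $f$ be an operator valued function on a dense set $D\subseteq\D$ with $\bk_{h(m)}(f)<m$ for some $m\ge1$. Then there are a finite set $E\subset\D$, a Blaschke product $B$ with zeros in $E$, and an analytic operator valued function $S$ on $\D$ with $\|S(z)\|\le1$, such that $f=S/B$ on $D\setminus E$.
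\end{La}
\begin{proof}
Put $f_{u,y}(z)=\langle f(z)u,y\rangle$. Let $u$ and $y$ be unit vectors, and let $Q$ be the orthogonal projection of $\cY$ onto $y^\perp$. The matrix \eqref{pick} for $f_{u,y}$ exceeds the matrix \eqref{pickop} with all $u_i=u$ by the Hilbert space Gram matrix of the vectors $e(z_i)\otimes Qf(z_i)u$. Hence $\bk_n(f_{u,y})\le\bk_n(f)$ for all $n$, and Theorem \ref{T:local} applies to $f_{u,y}$ with $U=\D$. By homogeneity, $\#E(f_{u,y})<m$ for all $u$ and $y$.

Let $E$ be the union of all the sets $E(f_{u,y})$. Suppose that it contains distinct points $a_1,\dots,a_m$, say $a_i\in E(f_{u_i,y_i})$. Each set $\{u:a_i\notin E(f_{u,y_i})\}$ is a proper linear subspace of $\cU$, so some $u$ lies in none of them. For this $u$, each set $\{y:a_i\notin E(f_{u,y})\}$ is a proper linear subspace of $\cY$, so some $y$ lies in none of them. Then $\#E(f_{u,y})\ge m$, a contradiction. Thus $E$ is finite.

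Let $B$ have a zero of order $m$ at each point of $E$ and no other zeros. By Theorem \ref{T:local} and the maximum principle, the restriction of $Bf_{u,y}$ to $D\setminus E$ extends to an analytic function $s_{u,y}$ on $\D$ bounded by $\|u\|\,\|y\|$. The extension is unique, and hence sesquilinear in $(u,y)$. So $s_{u,y}(z)=\langle S(z)u,y\rangle$ with $\|S(z)\|\le1$. The function $S$ is weakly analytic, and therefore analytic.
\end{proof}

The next lemma counts negative eigenvalues for such a quotient, with arbitrary data allowed over a finite set. For scalar functions, Step 2 of its proof recovers the bound $q+2\ell$ of \cite[Theorem 1.8]{BKR}. The space $\cN$ plays the role of the singular space of a pseudomultiplier \cite{AY}, \cite{ALY}.

\begin{La}\label{L:count}
Let $E\subset\D$ be finite, let $B$ be a Blaschke product with zeros in $E$, and let $S$ be analytic on $\D$ with $\|S(z)\|\le1$. Put $g=S/B$. Let $D$ be a dense subset of $\D\setminus E$, and suppose that
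$$\Gamma_{g|D}\subseteq\Gamma\subseteq\Gamma_{g|D}\cup(E\times\cC).$$
Then $\bk_{2d}(\Gamma)\ge\min\{\bk_\infty(\Gamma),d\}$ for every integer $d\ge0$.
\end{La}
\begin{proof}
For $a\in E$ and a $\cU$-valued Laurent polynomial $p$ in $z-a$, put
$$X_p(z)=e(z)\otimes\bigl(p(z)\oplus g(z)p(z)\bigr),\qquad R_ap=\Res_aX_p .$$
The vector $X_p(z)$ is elementary for $z\in D$. Let $T$ be the backward shift on $\cK$, so that $T(e(z)\otimes v)=z\,e(z)\otimes v$. Then
\begin{equation}\label{shift}
(T-a)^kR_ap=R_a\bigl((z-a)^kp\bigr)=\Res_a\bigl((z-a)^kX_p\bigr),\qquad k\ge0.
\end{equation}
In particular, each vector in $\Ran R_a$ is annihilated by a power of $T-a$.

\smallskip
{\em Step 1. A finite dimensional $T$-invariant subspace $\cL$ of $\sum_{a\in E}\Ran R_a$ has cost at most $\dim\cL$.}

Root vectors for distinct eigenvalues are linearly independent. Hence every eigenvalue $a$ of $T|\cL$ lies in $E$, and the corresponding root vectors in $\cL$ lie in $\Ran R_a$. A Jordan basis of $\cL$ thus consists of chains
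$$R_ap,\ (T-a)R_ap,\ \dots,\ (T-a)^{r-1}R_ap,\qquad\text{with }(T-a)^rR_ap=0.$$
By \eqref{shift}, $X_p$ has a pole of order $r$ at $a$, and the chain consists of the coefficients of its principal part. By Lemma \ref{L:dd} the chain spans a space of cost at most $r$. Adding over the chains completes Step 1.

\smallskip
Let $\cN_0$ be the linear span of all $R_ap$ with $a\in E$ and $p$ a polynomial. It is $T$-invariant, and it lies in $\cK_-$ because $e(z)\otimes p(z)$ is analytic. For each $\gamma=(a,u\oplus y)\in\Gamma$ with $a\in E$, put
$$w_\gamma=R_a\Bigl(\frac u{z-a}\Bigr),\qquad\delta_\gamma=w_\gamma-e(a)\otimes(u\oplus y).$$
Then $(T-a)w_\gamma\in\cN_0$. The $\cK_+$-component of $w_\gamma$ is $e(a)\otimes u$, so $\delta_\gamma\in\cK_-$. Let $\cN\subseteq\cK_-$ be the linear span of $\cN_0$ and all the $\delta_\gamma$. Its dimension may be infinite.

\smallskip
{\em Step 2. If $d\le\dim\cN$, then $\bk_{2d}(\Gamma)\ge d$.}

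Suppose first that $d\le\dim\cN_0$. Every finite subset of $\cN_0$ lies in a finite dimensional $T$-invariant subspace of $\cN_0$. Triangularizing $T$ there, we find a $T$-invariant subspace of $\cN_0$ of dimension exactly $d$. Step 1 and Lemma \ref{L:cost} give $\bk_d(\Gamma)\ge d$.

Now suppose that $q=\dim\cN_0<d$. Choose $\gamma_1,\dots,\gamma_{d-q}$ so that the $\delta_{\gamma_i}$ are linearly independent modulo $\cN_0$. The space $\cN_0+\operatorname{span}\{w_{\gamma_i}\}$ is $T$-invariant and has dimension at most $d$, so its cost is at most $d$. Each $w_{\gamma_i}-\delta_{\gamma_i}$ is elementary. Hence the $d$-dimensional space $\cN_0+\operatorname{span}\{\delta_{\gamma_i}\}\subset\cK_-$ has cost at most $2d-q$, and $\bk_{2d-q}(\Gamma)\ge d$.

\smallskip
{\em Step 3. $\bk_\infty(\Gamma)\le\dim\cN$.}

Let $\xi\oplus\eta\in\cK_+\oplus\cK_-$ be a linear combination of elementary vectors which is orthogonal to $\cN$. It suffices to prove that $\|\eta\|\le\|\xi\|$, for then $[\cdot,\cdot]$ is nonnegative on a subspace of codimension at most $\dim\cN$ in the span of the elementary vectors.

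Define linear functionals $\phi(z)$ on $\cY$ and $\psi(z)$ on $\cU$ by
$$\phi(z)y=\langle e(z)\otimes y,\eta\rangle,\qquad\psi(z)=\phi(z)g(z).$$
Then $\phi$ is a vector valued $H^2$ function of norm $\|\eta\|$, the function $\psi$ is meromorphic with poles only in $E$, and
\begin{equation}\label{pair}
\Res_a(\psi p)=\langle R_ap,\,0\oplus\eta\rangle .
\end{equation}
Since $\eta\perp\cN_0$, this residue vanishes for $p=(z-a)^ku$, $k\ge0$, $u\in\cU$. So $\psi$ is analytic in $\D$. We have $|B(z)|\,\|\psi(z)\|\le\|\phi(z)\|$, and $|B(z)|\to1$ uniformly as $|z|\to1$. Hence $\psi$ is an $H^2$ function of norm at most $\|\eta\|$. In other words, $\psi(z)u=\langle e(z)\otimes u,\tau\rangle$ for some $\tau\in\cK_+$ with $\|\tau\|\le\|\eta\|$.

Now $\psi(z)u=\phi(z)y$ for every $\gamma=(z,u\oplus y)\in\Gamma$. For $z\in D$ this is the definition of $\psi$, and for $z\in E$ it follows from \eqref{pair} and $\eta\perp\delta_\gamma$. Taking the linear combination that defines $\xi\oplus\eta$, we get $\langle\xi,\tau\rangle=\langle\eta,\eta\rangle$. Thus $\|\eta\|^2\le\|\xi\|\,\|\eta\|$, which completes Step 3.

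\smallskip
Steps 2 and 3 together prove the lemma.
\end{proof}

\begin{Pn}\label{P:zero}
Let $f$ be an operator valued function on a dense set $D\subseteq\D$, let $Z\subset\D$ be finite, and let $\Gamma_f\subseteq\Gamma\subseteq\Gamma_f\cup(Z\times\cC)$. If $j\ne2$ or $\bk_\infty(\Gamma)<\infty$, then
$$\bk_j(\Gamma)\ge\min\{\bk_\infty(\Gamma),\lfloor j/2\rfloor\}.$$
\end{Pn}
\begin{proof}
If $\bk_{h(m)}(f)<m$ for some $m$, then $f$ has the form given in Lemma \ref{L:op}. Lemma \ref{L:count}, with the finite set $E\cup Z$ and the dense set $D\setminus(E\cup Z)$, then gives the inequality for every $j$. Otherwise $\bk_{h(m)}(\Gamma)\ge m$ for all $m$. In this case $\bk_\infty(\Gamma)=\infty$, so $j\ne2$. The inequality is trivial for $j\le1$, and for $j\ge3$ it holds because $j\ge h(\lfloor j/2\rfloor)$.
\end{proof}

\section{Theorems \ref{T:main} and \ref{T:test}: proofs}

The reduction to $n=0$ uses the standard rational $J$-unitary function of interpolation theory \cite[Section 7.1]{BGR}, as does the proof of Theorem \ref{T:BKR} in \cite[Section 2]{BKR}. An additional constant transformation is needed here, because our Schur complements need not be positive.

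\begin{proof}[Proof of Theorem \ref{T:main}]
We may assume that the domain $D$ is countable. Indeed, the numbers $\bk_i(f)$ do not change if we restrict $f$ to a countable dense subset of $D$ containing, for each $i$, nodes at which $\bk_i(f)$ is attained.

Put $\kappa=\bk_n(f)$. If $\kappa=0$, then \eqref{growth} follows from Proposition \ref{P:zero}, since $\bk_{n+j}(f)\ge\bk_j(f)$. Let $\kappa>0$, take a Pick matrix of order $n$ with $\kappa$ negative eigenvalues, and let $r\le n$ be its rank. Being Hermitian, it has an invertible principal submatrix $P$ of order $r$. The Schur complement of $P$ is zero, so $\sq P=\kappa$.

Let $(z_1,v_1),\dots,(z_r,v_r)\in\Gamma_f$ be the data of $P$. Let $G$ be the transpose of $P$, let $A=\operatorname{diag}(z_1,\dots,z_r)$, and let $V:\C^r\to\cC$ have columns $v_1,\dots,v_r$. Then $G-A^*GA=V^*JV$. Put
$$C(z)=G^{-1}(I-zA^*)^{-1}V^*J,\qquad\Theta(z)=I-(1-z)V(I-A)^{-1}C(z).$$
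We have
\begin{equation}\label{theta}
J-\Theta(w)^*J\Theta(z)=(1-z\bar w)\,C(w)^*GC(z).
\end{equation}
To check this, expand the left side, substitute $V^*J=(I-zA^*)GC(z)$ and $JV=C(w)^*G(I-\bar wA)$ in the two linear terms, and use the identity
\begin{multline*}
(1-z)(I-A^*)G(I-\bar wA)+(1-\bar w)(I-zA^*)G(I-A)\\
-(1-z)(1-\bar w)(G-A^*GA)=(1-z\bar w)(I-A^*)G(I-A).
\end{multline*}
A further datum $(z,v)\in\Gamma_f$ borders $G$ by the column $GC(z)v$. By \eqref{theta}, the entry of the Schur complement belonging to two further data $(z,v)$ and $(w,v')$ is therefore
\begin{equation}\label{schur}
\frac{\langle Jv,v'\rangle}{1-z\bar w}-\langle GC(z)v,C(w)v'\rangle=\frac{\langle J\Theta(z)v,\Theta(w)v'\rangle}{1-z\bar w}.
\end{equation}

We next bring the data $(z,\Theta(z)v)$ to the form required in Proposition \ref{P:zero}. Choose finite dimensional subspaces $\cU_0\subseteq\cU$ and $\cY_0\subseteq\cY$ such that all $v_i$ lie in $\cC_0=\cU_0\oplus\cY_0$. Then $\Theta=\Theta_0\oplus I$ on $\cC_0\oplus\cC_0^\perp$. Since $\Theta_0$ is rational and $\Theta_0(1)=I$, the set $Z$ of zeros of $\det\Theta_0$ in $\D$ is finite. For $z\in D$ define bounded operators $\alpha(z)$ and $\beta(z)$ by
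$$\Theta(z)(u\oplus f(z)u)=\alpha(z)u\oplus\beta(z)u,\qquad u\in\cU.$$
Let $K:\cY_0\to\cU_0$ be linear, and extend it by zero on $\cY_0^\perp$. The range of $\alpha(z)+K\beta(z)-I$ lies in $\cU_0$. Hence $\alpha(z)+K\beta(z)$ is invertible as soon as its restriction to $\cU_0$ is. This restriction equals $\alpha_0+K\beta_0$, where
$$\alpha_0u\oplus\beta_0u=\Theta_0(z)\bigl(u\oplus\Pi f(z)u\bigr),\qquad u\in\cU_0,$$
and $\Pi$ is the orthogonal projection onto $\cY_0$.

For $z\in D\setminus Z$, the map $\beta_0$ is injective on $\ker\alpha_0$. If $K$ takes values in a complement of $\Ran\alpha_0$ in $\cU_0$ and maps $\beta_0(\ker\alpha_0)$ bijectively onto that complement, then $\alpha_0+K\beta_0$ is injective. So for each $z\in D\setminus Z$, the determinant $\det(\alpha_0+K\beta_0)$ is a nonzero polynomial in the entries of $K$. As $D$ is countable, Baire's theorem provides a $K$ with $\|K\|<1$ at which none of these polynomials vanishes. The operator
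$$W=\begin{bmatrix}(I-KK^*)^{-1/2}&0\\0&(I-K^*K)^{-1/2}\end{bmatrix}\begin{bmatrix}I&K\\K^*&I\end{bmatrix}$$
on $\cU\oplus\cY$ satisfies $W^*JW=J$. Put
$$\Gamma'=\{(z,W\Theta(z)v):\ (z,v)\in\Gamma_f\}.$$
By the choice of $K$, for $z\in D\setminus Z$ the operator $W\Theta(z)$ maps the graph of $f(z)$ onto the graph of a bounded operator $\sigma(z):\cU\to\cY$. Thus $\Gamma_\sigma\subseteq\Gamma'\subseteq\Gamma_\sigma\cup(Z\times\cC)$, and Proposition \ref{P:zero} applies to $\Gamma'$.

By \eqref{schur}, the Pick matrices of $\Gamma'$ of order $j$ are exactly the Schur complements of $P$ in the Pick matrices of $f$ obtained by adding $j$ data to those of $P$. Also, every Pick matrix of $f$ is a principal submatrix of one obtained by adding data to those of $P$. Consequently
$$\bk_{n+j}(f)\ge\bk_{r+j}(f)\ge\kappa+\bk_j(\Gamma'),\qquad\bk_\infty(f)=\kappa+\bk_\infty(\Gamma').$$
Both assertions of the theorem now follow from Proposition \ref{P:zero}.
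\end{proof}

\begin{proof}[Proof of Theorem \ref{T:test}]
Since $N\ge3$ and $\lfloor N/2\rfloor=\kappa+1$, Theorem \ref{T:main} with $n=0$ gives
\begin{equation}\label{one}
\bk_N(f)\ge\min\{\bk_\infty(f),\kappa+1\}.
\end{equation}
This proves ${\bf1}\Rightarrow{\bf2}$. For ${\bf2}\Rightarrow{\bf3}$ take $n=0$ and $j=N$. If {\bf 3} holds, then \eqref{growth} forces $\bk_\infty(f)\le\bk_{n+j}(f)=\kappa$, which is {\bf 1}.
\end{proof}

\section{Proof of Theorem \ref{T:dom}}

The implication ${\bf1}\Rightarrow{\bf2}$ follows from \eqref{one}. Suppose that $D$ is not dense. Composition with an automorphism of $\D$ changes Pick matrices by a diagonal congruence, so we may assume that $|z|\ge\rho>0$ on $D$. Put $m=\kappa+1$. We show that {\bf 2} fails for one of the functions
$$f_t(z)=t\,z^{-m},\qquad0<t<1.$$

In the scalar Hardy space $H^2$, let $k_z$ be the reproducing kernel at $z$, and let $Q$ be the orthogonal projection onto the polynomials of degree less than $m$. For a finite set $Z\subset D$, let $Q_Z$ be the orthogonal projection onto $\operatorname{span}\{k_z:z\in Z\}$. We have
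$$z^m\,\frac{1-f_t(z)\overline{f_t(w)}}{1-z\bar w}\,\bar w^m=\frac{1-t^2}{1-z\bar w}-\sum_{i=0}^{m-1}z^i\bar w^i=\bigl\langle((1-t^2)I-Q)k_w,k_z\bigr\rangle .$$
So the number of negative eigenvalues of the Pick matrix of $f_t$ on $Z$ equals the number of eigenvalues of $Q_ZQQ_Z$ greater than $1-t^2$. The operator $QQ_ZQ$ has the same nonzero eigenvalues, with the same multiplicities. Hence this number is at most $m$, and it equals $m$ exactly when $\|Q_Zp\|^2>(1-t^2)\|p\|^2$ for all nonzero $p\in\Ran Q$. The latter condition says that
\begin{equation}\label{mu}
\mu(Z):=\|(I-Q_Z)Q\|<t.
\end{equation}

Let $B_Z$ be a Blaschke product with simple zeros precisely at the points of $Z$, and let $M_Z$ be multiplication by $B_Z$ on $H^2$. Then $M_Z$ is an isometry and $I-Q_Z=M_ZM_Z^*$. Thus $\mu(Z)$ is the norm of the restriction of $M_Z^*$ to its invariant subspace $\Ran Q$. It follows that
$$\rho^{\#Z}\le|B_Z(0)|=\|M_Z^*1\|\le\mu(Z)\le1,$$
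and that $\mu(Z\cup Z')\le\mu(Z)\mu(Z')$ for disjoint $Z$ and $Z'$. Moreover, $\mu(Z')<1$ if $\#Z'=m$, because no nonzero polynomial of degree less than $m$ vanishes on $Z'$.

Let $\mu_i\ge\rho^i$ be the infimum of $\mu(Z)$ over the $i$-point subsets of $D$. Fix $n+m$ points of $D$, and let $\theta<1$ be the maximum of $\mu(Z')$ over the $m$-point sets $Z'$ formed from them. Every $n$-point set is disjoint from one such $Z'$. Therefore
$$0<\mu_{n+m}\le\theta\mu_n<\mu_n\le1.$$
Choose $t$ with $\mu_{n+m}<t<\mu_n$. Then \eqref{mu} fails for every $n$-point set and holds for some $(n+m)$-point set. Thus $\bk_n(f_t)\le\kappa$, while $\bk_\infty(f_t)=\kappa+1$. \qed

\section{An open problem}

By interlacing, the increments $\bk_{n+1}(f)-\bk_n(f)$ equal $0$ or $1$. Theorem \ref{T:main} says that, until the limit $\bk_\infty(f)$ is reached, any $j\ne2$ consecutive increments include at least $\lfloor j/2\rfloor$ ones. If the limit is finite, two consecutive zeros cannot occur before it is reached. If it is infinite, they can occur, by Example \ref{E:2}, but must be followed by two ones. We do not know whether there are further restrictions.

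\begin{Pb}
Determine which sequences have the form $\{\bk_n(f)\}_{n\ge0}$ for a function $f:\D\to\C$.
\end{Pb}

\begin{thebibliography}{99}

\bibitem{ALY} J. Agler, Z. A. Lykova and N. J. Young, {\em A Hilbert space approach to singularities of functions}, arXiv:2205.05012.

\bibitem{AY} J. Agler and N. J. Young, {\em Functions which are almost multipliers of Hilbert function spaces}, Proc. London Math. Soc. {\bf 76} (1998), 453--475.

\bibitem{ADRS} D. Alpay, A. Dijksma, J. Rovnyak and H. de Snoo, {\em Schur Functions, Operator Colligations, and Reproducing Kernel Pontryagin Spaces}, Birkh\"auser, Basel, 1997.

\bibitem{BGR} J. A. Ball, I. Gohberg and L. Rodman, {\em Interpolation of Rational Matrix Functions}, Birkh\"auser, Basel, 1990.

\bibitem{B} V. Bolotnikov, {\em Pick matrices and quaternionic power series}, arXiv:1405.3706.

\bibitem{BKR} V. Bolotnikov, A. Kheifets and L. Rodman, {\em Functions with Pick matrices having bounded number of negative eigenvalues}, arXiv:math/0206153.

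\bibitem{BKR2} V. Bolotnikov, A. Kheifets and L. Rodman, {\em Pairs of functions with indefinite Pick matrices}, Linear Algebra Appl. {\bf 367} (2003), 271--290.

\bibitem{BKR3} V. Bolotnikov, A. Kheifets and L. Rodman, {\em Nevanlinna--Pick interpolation: Pick matrices have bounded number of negative eigenvalues}, Proc. Amer. Math. Soc. {\bf 132} (2004), 769--780.

\bibitem{H} A. C. Hindmarsh, {\em Pick's conditions and analyticity}, Pacific J. Math. {\bf 27} (1968), 527--531.

\bibitem{KL} M. G. Kre\u{\i}n and H. Langer, {\em \"Uber die verallgemeinerten Resolventen und die charakteristische Funktion eines isometrischen Operators im Raume $\Pi_\kappa$}, Colloq. Math. Soc. J\'anos Bolyai {\bf 5} (1972), 353--399.

\end{thebibliography}

\end{document}
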